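\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Aut{\operatorname{Aut}}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kt}{\widetilde{K}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{rmk}{\par\smallskip\noindent\textbf{Remark}.}{\par\smallskip}
\newenvironment{exa}{\par\smallskip\noindent\textbf{Example}.}{\par\smallskip}

\title[Universal covers and tropical counts]{Universal covers and tropical
counts:\\ a short proof and a correction}
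\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stoppa gave a formula, in terms of rational tropical curves, for the Euler
characteristics of framed moduli spaces of subquivers of the universal cover of
the Kronecker quiver $K(m)$. We show that the formula is false as printed,
because of the weight given to disconnected curves. We correct this weight and
deduce the resulting formula from Reineke's theorem in about a page, for every
bipartite quiver. The formula for $K(m)$ then follows by summing multiplicities
over the deck group, without torus localisation.
\end{abstract}
\maketitle

\section{Introduction}
Let $K(m)$ be the quiver with one source $v_1$, one sink $v_2$ and $m$ arrows.
Give it the stability condition $(1,0)$, and write $\M^{s,B}_{K(m)}(\bar d)$ for
the moduli space of stable representations framed at $v_1$, as in \cite{er}. The
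GW/Kronecker correspondence of Gross and Pandharipande \cite{gp}, which rests on
\cite{gps} and \cite{rein}, expresses the Euler characteristics of these spaces
through Gromov-Witten invariants, and hence through counts of plane tropical
curves.

Stoppa \cite{st} refined the tropical side by passing to the universal cover
$\Kt(m)$. To a finite subquiver $Q\subset\Kt(m)$ he attaches a set of curves,
some of them disconnected, and numbers $N^{\trop}_{Q,k}(\w)$ counting the curves
with legs $\w$. Let $\theta_{Q,\mu,i}$ be the generating series for the Euler
characteristics of the moduli spaces of $Q$ with slope $\mu$, framed at a source
$i$. His main theorem (the last theorem of \cite{st} Section 3) asserts that if
$Q$ is connected and its boundary vertices are sinks, then
\begin{equation}\label{printed}
\log\theta_{Q,\mu,i}(x)=\sum_{\mu(\w)=\mu}\bra\varepsilon(i),\w\ket\,
\frac{R_\w}{|\Aut(\w)|}\,N^{\trop}_{Q,k}(\w)\,x^\w
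\end{equation}
up to order $k$ in each variable, where $\varepsilon(i)$ is an alternating sum
of sinks. (The notation is recalled in section \ref{prelim}.) The corollary
which follows it combines \eqref{printed} with a framed version of Weist's
localisation theorem \cite{weist} to compute $\chi(\M^{s,B}_{K(m)}(\bar d))$.

Our aim is a simpler proof of these results. We cannot prove them as printed,
because both are false. Formula \eqref{printed} fails for a path with five
vertices, and no other choice of the numbers $N^{\trop}_{Q,k}(\w)$ or of the
vectors $\varepsilon(i)$ repairs it. What we prove is
\begin{equation}\label{corrected}
\log\theta_{Q,\mu,i}(x)=\sum_{\mu(\w)=\mu}\bra\varepsilon(i),\NN_Q(\w)\ket\,
\frac{R_\w}{|\Aut(\w)|}\,x^\w ,
\end{equation}
to all orders and with no additional hypothesis, together with the corresponding
formula for $K(m)$. Here $\NN_Q(\w)\in\Z Q_0$ is a vector-valued count of the
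same curves. A connected curve makes the same contribution to \eqref{printed}
and to \eqref{corrected}, so only the weight of the disconnected curves changes.
In particular we obtain \eqref{printed} itself for all terms whose dimension
vector on $K(m)$ is primitive. We also find that $\NN_Q(\w)$ is independent of
the choices made in constructing the curves, and we prove directly the identity
between tropical counts for which a direct proof is asked at the end of
\cite{st} Section 3.

The only theorem about quivers that we quote is Reineke's, which is also the
starting point of \cite{st}. The proof is short for three reasons. First, we
treat the coefficients of the dilogarithm as indeterminates, so that each $\w$
can be handled on its own. This removes the truncation, the $2^k-1$ lines per
vertex and the resummation of \cite{st}. Second, we compose operators of equal
slope by a cocycle identity, in place of the Baker-Campbell-Hausdorff formula.
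Third, we read off $\theta_{Q,\mu,i}$ at one auxiliary vertex, so nothing has to
be propagated from the boundary of $Q$. For $K(m)$, Weist's theorem is replaced
by the fact that each vertex of $\Kt(m)$ has $m$ neighbours.

Several ingredients are borrowed. Sorting diagrams, the multiplicity $\mult_Q$,
the vectors $\varepsilon(i)$ and the use of a vertex of valency one are due to
Stoppa. Square-zero variables and their tropical meaning come from Gross,
Pandharipande and Siebert \cite{gps} Sections 1.4 and 2, and slope
factorisation comes from Kontsevich and Soibelman \cite{ks}. Adding a vertex is
a special case of passing to principal coefficients, as in \cite{ghkk}. The
closest later results we know are those of Reineke, Stoppa and Weist \cite{rsw},
for coprime dimension vectors of complete bipartite quivers, and of Cheung and
Mandel \cite{cm}, for generic stability conditions. Disconnected curves do not
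arise in these settings. Our sum over the deck group is a curve-by-curve version
of the folding of scattering diagrams, see \cite{zhou} and \cite{cmq}; related
covering formulae for BPS invariants are studied in \cite{acfm}.

The paper is organised as follows. Section \ref{prelim} fixes the notation,
recalls Reineke's theorem and defines the counts. In section \ref{main} we prove
the formula for all bipartite quivers (Theorem \ref{mainThm}), and deduce
\eqref{corrected} (Corollary \ref{treeCor}) and the formula for $K(m)$
(Corollary \ref{kronCor}). Section \ref{compare} contains the counterexamples,
and is not used elsewhere.

\section{Preliminary notions and results}\label{prelim}
\subsection{Bipartite quivers and the universal cover}
All our quivers are bipartite: the vertices are divided into sources and sinks,
and every arrow runs from a source to a sink. Dimension vectors have finite
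support. The \emph{reduction} $\bar d=(\bar d_1,\bar d_2)$ of $d$ records its
total dimension at the sources and at the sinks. The slope and the
skew-symmetrised Euler form are
\[
\mu(d)=\frac{\bar d_1}{\bar d_1+\bar d_2},\qquad
\bra d,e\ket=\sum_{\alpha:i\to j}(d_je_i-d_ie_j).
\]
On $K(m)$, vectors of equal slope are proportional, so their product is zero.

We take $\Kt(m)$ to be the connected universal cover of $K(m)$, an $m$-regular
tree. Its deck group $G$ is free, and acts simply transitively both on the
sources and on the sinks. The stabiliser of a nonzero dimension vector is
finite, hence trivial. We write $[d]$ for the orbit of $d$, and $d\sim\bar d$
when $d$ has reduction $\bar d$. Fix a source $o$ of $\Kt(m)$. Then
\begin{equation}\label{deck}
\sum_{\gamma\in G}\bra\gamma d,e\ket=\bra\bar d,\bar e\ket,\qquad
\sum_{\gamma\in G}(\gamma d)_o=\bar d_1,
\end{equation}
where $\bra\bar d,\bar e\ket$ is computed on $K(m)$, and both sums have finitely
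many nonzero terms. Indeed by linearity we may take $d$ and $e$ to be vertices,
and then the first identity says that a vertex has $m$ neighbours.

\subsection{Reineke's theorem}
Let $Q$ be finite. A representation $V$ is semistable if no nonzero
subrepresentation has larger slope. For $d\neq0$ and $i\in Q_0$, the projective
variety $\M^{s,i}_Q(d)$ of \cite{er} parametrises isomorphism classes of pairs
$(V,v)$, where $V$ is semistable of dimension $d$, $0\neq v\in V_i$, and every
proper subrepresentation containing $v$ has slope less than $\mu(d)$. Thus
$\M^{s,B}_{K(m)}=\M^{s,v_1}_{K(m)}$. Put
\[
\theta_{Q,\mu,i}(x)=1+\sum_{\mu(d)=\mu}\chi(\M^{s,i}_Q(d))\,x^d .
\]

For a commutative $\Q$-algebra $\Lambda$, give $\Lambda[[x_j:j\in Q_0]]$ the
Poisson bracket $\{x^d,x^e\}=\bra d,e\ket x^{d+e}$. Let $\G(\Lambda)$ be the
group of continuous $\Lambda$-algebra automorphisms of the form
$x_j\mapsto x_jF_j$ with $F_j(0)=1$. Let $\G_\mu(\Lambda)$ be the subgroup where
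all nonconstant monomials of the $F_j$ have slope $\mu$. We write
$\prod^{\leftarrow}_\mu$ for a composition in which the slopes decrease from
left to right. The following fact is standard, see \cite{ks}.

\begin{lem}\label{factor}
Every $g\in\G(\Lambda)$ is uniquely a product $\prod^{\leftarrow}_\mu g_\mu$
with $g_\mu\in\G_\mu(\Lambda)$. This factorisation commutes with homomorphisms
$\Lambda\to\Lambda'$.
\end{lem}
\begin{proof}
For such a product, the coefficient of $x^d$ in $g(x_j)/x_j$ is its coefficient
in $g_{\mu(d)}(x_j)/x_j$, plus a universal polynomial in coefficients of the
factors of lower degree. These equations have a unique solution, by induction on
the degree.
\end{proof}

Define $T_j\in\G(\Q)$ by $T_j(x_l)=x_l(1+x_j)^{\bra j,l\ket}$.

\begin{thm}[Reineke \cite{rein} Theorem 2.1]\label{reinThm}
The factor of slope $\mu$ of
$\prod_{j\text{ sink}}T_j\circ\prod_{j\text{ source}}T_j$ is the automorphism
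\[
x_l\mapsto x_l\prod_{j\in Q_0}\theta_{Q,\mu,j}(x)^{\bra j,l\ket}.
\]
\end{thm}

\subsection{Sorting diagrams}
A \emph{weight vector} $\w$ for $Q$ is a nonempty finite set $L$ of \emph{legs},
taken up to relabelling, in which each leg $a$ has a vertex $j_a$ and an integer
weight $w_a\geq1$. The group $\Aut(\w)$ consists of the permutations of $L$
which preserve vertices and weights. We put
\[
d(\w)=\sum_{a\in L}w_aj_a,\qquad R_\w=\prod_{a\in L}\frac{(-1)^{w_a-1}}{w_a^2},
\]
and abbreviate $d(\w)$ to $\w$ in $\mu(\w)$, $x^\w$ and $\bra\,\cdot\,,\w\ket$.

A \emph{tree} is either a leg or a formal bracket $[A,B]$ of two trees with no
common leg. We write $d_A$ for the sum of the $w_aj_a$ over the legs of $A$, and
$\mu(A)=\mu(d_A)$. A leg has \emph{multiplicity} $1$, and
\[
\mult_Q[A,B]=\bra d_A,d_B\ket\,\mult_Q(A)\mult_Q(B).
\]
A \emph{sorting} of $\w$ starts from any list of the legs in which those at
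sinks come first. As long as there are adjacent entries $A,B$ with
$\mu(A)<\mu(B)$, choose such a pair and make the \emph{move}
\begin{equation}\label{move}
(A,B)\ \longmapsto\
\begin{cases}
(B,[A,B],A)&\text{if $A$ and $B$ have no common leg,}\\
(B,A)&\text{otherwise.}
\end{cases}
\end{equation}
The process stops. Indeed two entries are exchanged at most once, and an entry
with $n>1$ legs is created by exchanging two entries with fewer legs. By
induction on $n\leq|L|$ only finitely many entries appear, so there are finitely
many moves. The final list is the \emph{stable diagram}. One may also erase
trees of multiplicity zero along the way, since they will stand for identity
operators.

\begin{rmk}
The diagrams of \cite{st} Section 2.5 sort many legs at once, one of weight
$\#J$ for each vertex and each nonempty $J\subset\{1,\dots,k\}$. The number
$N^{\trop}_{Q,k}(\w)$ involves a fixed family of these legs, of type $\w$, with
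disjoint sets $J$ at each vertex. Deleting all entries with a leg outside that
family leaves a sorting of $\w$ in our sense. So a statement about all sortings
covers the diagrams of \cite{st}, for every $k$.
\end{rmk}

\subsection{Tropical curves and counts}\label{counts}
Fix a sorting of $\w$. A \emph{curve} of type $\w$ is a subsequence
$h=(A_1,\dots,A_l)$ of the stable diagram whose trees have the same slope and
whose sets of legs partition $L$. It is \emph{connected} if $l=1$. We define
\begin{equation}\label{vector}
\begin{split}
\MM_Q(h)&=\mult_Q[A_1,[A_2,\dots[A_{l-1},A_l]\dots]]\cdot d_{A_l}\ \in\Z Q_0,\\
\NN_Q(\w)&=\sum_h\MM_Q(h).
\end{split}
\end{equation}
For comparison, the count of \cite{st} Section 2.7 is\footnote{The recursion for
multiplicities displayed in \cite{st} omits the factor $\mult_Q(A_l)$, which is
present in the weight functions used in the proofs there. We have restored it.}
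\begin{equation}\label{scalar}
N^{\trop}_{Q,k}(\w)=\sum_h 2^{1-l}\mult_Q[[\dots[A_1,A_2],\dots],A_l].
\end{equation}
Both involve only the vertices which carry legs and the arrows between them. So
they also make sense on $\Kt(m)$, where we drop the subscript $Q$.

\begin{exa}
Let $Q$ be the path
\begin{equation}\label{path}
i_1\longleftarrow i_4\longrightarrow i_2\longleftarrow i_5\longrightarrow i_3,
\end{equation}
and take legs $1,2,4,5$ of weight one at $i_1,i_2,i_4,i_5$. Start from
$(1,2,4,5)$ and move first $2$, then $1$, past everything of larger slope. When
the sorting is complete, the trees of slope $\frac12$ and nonzero multiplicity
are, in order,
\[
[1,4],\quad[2,4],\quad[[1,[2,4]],5],\quad[2,5],
\]
each of multiplicity $1$. They give one connected curve and the disconnected
curve $([1,4],[2,5])$. As $\bra i_1+i_4,i_2+i_5\ket=-1$, we find
$\NN_Q(\w)=i_1+i_4$, while $N^{\trop}_{Q,k}(\w)=\frac12$.
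\end{exa}

The next lemma explains the word ``curve''; compare \cite{gps} Sections 1.4 and
2.2. It is not needed for Theorem \ref{mainThm}. For each leg $a$ choose a
generic line $\xi_a=0$ in $\R^2$, where $\xi_a=X-c_a$ if $j_a$ is a sink and
$\xi_a=c_a-Y$ if $j_a$ is a source. Consider the trivalent rational tropical
curves all of whose ends but one come in from $-\infty$ along distinct chosen
lines, with the weights $w_a$. We include the lines themselves.

\begin{lem}\label{plane}
There is a sorting whose stable diagram lists these tropical curves, each once.
The edge below a subtree $A$ has weighted direction $\bar d_A$.
\end{lem}
\begin{proof}
Draw the chosen lines. Whenever the lines or rays of two trees $A,B$ with no
common leg cross, say with $\mu(A)<\mu(B)$, draw a ray for $[A,B]$ from the
crossing in the direction $\bar d_A+\bar d_B$. This is the balancing condition,
so by induction on the number of legs we draw exactly the required curves. The
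ray of $A$ lies on the line $\sum_{a\in A}w_a\xi_a=0$. Such lines move
independently for disjoint sets of legs. So two of them do not coincide, and
three of them have no common point, if their sets of legs are pairwise disjoint.

List the lines and rays meeting $X+Y=c$ by decreasing $X$, and let $c$ grow. For
$c\ll0$ this is a list of the legs with sinks first. Along the ray of $A$ we
have $dX/dc=\mu(A)$. So the trees arriving at a crossing point form a
consecutive block of increasing slopes, and they leave it with decreasing
slopes. Sort this block by moves \eqref{move}, and let coincident rays keep the
resulting order. Each pair of distinct slopes is exchanged once, which creates
the rays starting at the point. The new trees create nothing further there,
since that would need three pairwise disjoint trees through one point. For
$c\gg0$ the list is stable.
\end{proof}

\section{Main results}\label{main}
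\begin{thm}\label{mainThm}
Let $Q$ be a finite bipartite quiver. The vectors $\NN_Q(\w)$ do not depend on
the sorting, and for every vertex $i$ and every slope $\mu$,
\begin{equation}\label{mainEq}
\log\theta_{Q,\mu,i}(x)=\sum_{\mu(\w)=\mu}\frac{R_\w}{|\Aut(\w)|}\,
\NN_Q(\w)_i\,x^\w .
\end{equation}
\end{thm}
\begin{proof}
Adding a vertex changes neither the moduli spaces nor the counts supported on
the old vertices. So we may assume that $Q$ has a vertex $\infty$ which lies on
just one arrow, joining it to $i$. Then $\bra d,\infty\ket=s\,d_i$ for all $d$,
with a fixed sign $s=\pm1$. For $g\in\G(\Lambda)$ put
$\lambda(g)=s\log(g(x_\infty)/x_\infty)$. Since $g$ is an algebra automorphism,
\begin{equation}\label{cocycle}
\lambda(g\circ g')=\lambda(g)+g(\lambda(g')).
\end{equation}

Over the polynomial ring $\Q[p_{j,n}:j\in Q_0,\ n\geq1]$ consider
\[
E_j=\exp\Big\{\sum_{n\geq1}p_{j,n}x_j^n,\ \cdot\ \Big\},\qquad
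g=\prod_{j\text{ sink}}E_j\circ\prod_{j\text{ source}}E_j .
\]
The nonconstant monomials in the $p_{j,n}$ correspond to weight vectors, by
$p^\w=\prod_ap_{j_a,w_a}$, and $g=1$ at $p=0$. So we can write
\[
\lambda(g_\mu)=\sum_\w\Phi_\w(x)\,p^\w ,
\]
where each $x^d$ occurs in finitely many $\Phi_\w$. We specialise $p$ in two
ways, as Lemma \ref{factor} allows.

First put $p_{j,n}=(-1)^{n-1}/n^2$. As
$E_j(x_l)=x_l\exp(\bra j,l\ket\sum_nnp_{j,n}x_j^n)$, this turns $E_j$ into
$T_j$. Theorem \ref{reinThm}, applied to $x_\infty$, gives
\begin{equation}\label{first}
\log\theta_{Q,\mu,i}=\sum_\w R_\w\Phi_\w .
\end{equation}

Next fix $\w$ and a sorting of it. Work over $\Q[u_a:a\in L]/(u_a^2:a\in L)$,
and let $p_{j,n}$ be the sum of the $u_a$ with $(j_a,w_a)=(j,n)$. The
coefficient of $u_L=\prod_{a\in L}u_a$ in $\lambda(g_\mu)$ is then
$|\Aut(\w)|\,\Phi_\w$. For a tree $A$ put
\[
f_A=\mult_Q(A)\,x^{d_A}\prod_{a\in A}u_a,\qquad D_A=\{f_A,\,\cdot\,\}.
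\]
Any product in which a leg is repeated vanishes. Hence $1+D_A=\exp D_A$ lies in
$\G_{\mu(A)}$, and
\begin{equation}\label{swap}
(1+D_A)(1+D_B)=(1+D_B)(1+[D_A,D_B])(1+D_A).
\end{equation}
Here $[D_A,D_B]=D_{[A,B]}$ if $A$ and $B$ have no common leg, and $[D_A,D_B]=0$
otherwise. Now $g$ is the product of the $1+D_a$ along the initial list, because
legs at sinks give commuting operators, as do legs at sources. By \eqref{swap},
a move does not change the product along the list. So by uniqueness in Lemma
\ref{factor},
\[
g_\mu=(1+D_{B_1})\cdots(1+D_{B_t}),
\]
where $B_1,\dots,B_t$ are the trees of slope $\mu$ in the stable diagram. Since
$\lambda(1+D_A)=(d_A)_if_A$, the identity \eqref{cocycle} yields
\begin{align*}
\lambda(g_\mu)&=\sum_{r=1}^t(d_{B_r})_i\,(1+D_{B_1})\cdots(1+D_{B_{r-1}})f_{B_r}\\
&=\sum_{(A_1,\dots,A_l)}(d_{A_l})_i\,
\{f_{A_1},\{f_{A_2},\dots\{f_{A_{l-1}},f_{A_l}\}\dots\}\},
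\end{align*}
summed over the nonempty subsequences of $(B_1,\dots,B_t)$. By \eqref{vector},
the coefficient of $u_L$ is $\NN_Q(\w)_i\,x^\w$ if $\mu(\w)=\mu$, and it is zero
otherwise. We saw that this coefficient is $|\Aut(\w)|\,\Phi_\w$, which does not
depend on the sorting. Substituting in \eqref{first} gives \eqref{mainEq}.
\end{proof}

To put this in the form used in \cite{st} we only have to express the coordinate
$d_i$ through the skew form.

\begin{cor}\label{treeCor}
Let $Q\subset\Kt(m)$ be a finite connected subquiver whose boundary vertices
(those of valency at most one) are sinks, and let $i$ be a source. There are
disjoint sets of sinks $I_1,\dots,I_P$, with $|I_p|\leq(m-1)^{p-1}$, such that
\eqref{corrected} holds for all $\mu$ with
\[
\varepsilon(i)=\sum_{p=1}^P(-1)^{p-1}\sum_{j\in I_p}j .
\]
The terms of \eqref{corrected} and \eqref{printed} indexed by $\w$ agree if, in
each curve of type $\w$, the components have pairwise zero product. This is the
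case when the reduction of $d(\w)$ is primitive.
\end{cor}
\begin{proof}
Root the tree $Q$ at $i$. Every source $a$ has a child; choose one, $c(a)$.
Working towards the root, put $\varepsilon_a=c(a)-\sum_b\varepsilon_b$, where
$b$ runs over the children of $c(a)$, of which there are at most $m-1$. Since
$\bra c(a),d\ket=d_a+\sum_bd_b$, we have $\bra\varepsilon_a,d\ket=d_a$ for all
$d\in\Z Q_0$. So $\varepsilon(i)=\varepsilon_i$ has the stated form and turns
\eqref{mainEq} into \eqref{corrected}.

If the components have pairwise zero product, only connected curves contribute
to \eqref{vector} and \eqref{scalar}, so $\NN_Q(\w)=N^{\trop}_{Q,k}(\w)\,d(\w)$.
If the reduction is primitive, every curve is connected.
\end{proof}

We turn to $K(m)$. Let $\vv$ be a weight vector for $K(m)$. A \emph{lift} $\phi$
of a set of its legs assigns to each leg $a$ a vertex of $\Kt(m)$ over $j_a$. We
write $A^\phi$, $h^\phi$, $\vv^\phi$ for the resulting objects on $\Kt(m)$, and
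$\w\to\vv$ if $\w=\vv^\phi$ for some $\phi$. The group $G$ acts freely on lifts.

\begin{lem}\label{lift}
For any tree $A$, only finitely many orbits $[\phi]$ of lifts of its legs have
$\mult(A^\phi)\neq0$, and $\sum_{[\phi]}\mult(A^\phi)=\mult_{K(m)}(A)$.
\end{lem}
\begin{proof}
For a leg there is a single orbit. Each orbit of lifts of $[A,B]$ contains
exactly one pair $(\gamma\phi,\psi)$, where $\gamma\in G$ and $\phi,\psi$ belong
to fixed sets of representatives for $A$ and $B$. Its multiplicity is
$\bra\gamma d_{A^\phi},d_{B^\psi}\ket\mult(A^\phi)\mult(B^\psi)$. Sum over
$\gamma$ using \eqref{deck}, and then over $\phi,\psi$ by induction.
\end{proof}

\begin{lem}\label{cover}
For every weight vector $\vv$ for $K(m)$ we have, with finitely many nonzero
terms on the left,
\[
\sum_{\w\to\vv}\frac{\NN(\w)_o}{|\Aut(\w)|}
=\frac{\NN_{K(m)}(\vv)_{v_1}}{|\Aut(\vv)|}.
\]
\end{lem}
\begin{proof}
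Fix a sorting of $\vv$. It is also a sorting of each $\vv^\phi$, since lifting
preserves slopes, and by Theorem \ref{mainThm} we may use it to compute
$\NN(\vv^\phi)$. Each $\w\to\vv$ comes from $|\Aut(\vv)|/|\Aut(\w)|$ lifts. So
it is enough to prove that
$\sum_\phi\MM(h^\phi)_o=\MM_{K(m)}(h)_{v_1}$ for each curve
$h=(A_1,\dots,A_l)$. The sum is finite, because finitely many orbits contribute
by Lemma \ref{lift}, and finitely many lifts in an orbit meet $o$.

For $l=1$ the equality follows from Lemma \ref{lift} and the second identity in
\eqref{deck}. For $l>1$, sum first over the lifts of the legs of $A_1$. By the
first identity in \eqref{deck}, both sides then contain the factor
$\bra d_{A_1},d_{A_2}+\dots+d_{A_l}\ket$, computed on $K(m)$. This is zero since
the slopes are equal.
\end{proof}

We write $F[x^d]$ for the coefficient of $x^d$ in a series $F$.

\begin{cor}\label{kronCor}
Let $\bar d\neq0$ be a dimension vector for $K(m)$, of slope $\mu$. For every
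sufficiently large finite connected $Q\subset\Kt(m)$,
\[
\chi(\M^{s,B}_{K(m)}(\bar d))=\sum_{[d]\sim\bar d}\ \sum_{i}
\exp\Big(\sum_{\mu(\w)=\mu}\frac{R_\w}{|\Aut(\w)|}\,\NN_Q(\w)_i\,x^\w\Big)[x^d].
\]
Here $i$ runs over the sources of $Q$, and $d$ over one representative supported
on $Q$ of each class which has one. If the boundary vertices of $Q$ are sinks,
then $\NN_Q(\w)_i=\bra\varepsilon(i),\NN_Q(\w)\ket$.
\end{cor}
\begin{proof}
For a source $i$ of $\Kt(m)$, let $F_i$ be the exponential above, with the sum
extended to all weight vectors for $\Kt(m)$ of slope $\mu$. Note that
$R_\w=R_\vv$ if $\w\to\vv$. By Lemma \ref{cover}, $\log F_o$ has finitely many
terms of each degree, and the substitution $x^d\mapsto x^{\bar d}$ takes it to
the right hand side of \eqref{mainEq} for $K(m)$ and $v_1$. Exponentiating, and
using $F_o[x^{\gamma d}]=F_{\gamma^{-1}o}[x^d]$, we get finite sums
\[
\chi(\M^{s,B}_{K(m)}(\bar d))=\sum_{d\sim\bar d}F_o[x^d]
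=\sum_{[d]\sim\bar d}\ \sum_iF_i[x^d].
\]
The coefficient $F_i[x^d]$ vanishes unless $d_i>0$, and it involves only weight
vectors on the support of $d$. So it is enough that $Q$ supports a member of
each of the finitely many classes which contribute.
\end{proof}

\begin{rmk}
By Theorem \ref{mainThm}, $F_i[x^d]=\chi(\M^{s,i}_Q(d))$. So the framed form of
Weist's formula, which is an input in \cite{st}, is here a consequence.
\end{rmk}

Finally we prove the identity which closes \cite{st} Section 3. Let
$N^{\trop}(\vv)$ be the count of \cite{gps}: the number of curves in Lemma
\ref{plane} which use all the legs, each weighted by the product of
$|\det(\bar d_A,\bar d_B)|$ over its vertices $[A,B]$. Let $P$ run over pairs of
ordered partitions of $a$ and $b$ into $m$ nonnegative parts. Let $R_{P|\vv}$ be
$R_\vv$ times the number of ways of distributing the legs at $v_1$ among the
parts of $a$, and those at $v_2$ among the parts of $b$, so that each part is
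the sum of the weights it receives.

\begin{cor}
Let $a,b$ be coprime, let $Q$ be as in Corollary \ref{treeCor}, and let $Q$ and
$k$ be large. Then
\[
\frac am\sum_{P}\sum_{d(\vv)=(a,b)}\frac{R_{P|\vv}\,N^{\trop}(\vv)}{|\Aut(\vv)|}
=\sum_{[d]\sim(a,b)}\sum_i\sum_{d(\w)=d}\bra\varepsilon(i),\w\ket\,
\frac{R_\w\,N^{\trop}_{Q,k}(\w)}{|\Aut(\w)|}.
\]
\end{cor}
\begin{proof}
If $\vv$ has $n$ legs then $\sum_PR_{P|\vv}=m^nR_\vv$. Also
$\NN_{K(m)}(\vv)_{v_1}=a\,m^{n-1}N^{\trop}(\vv)$ by Lemma \ref{plane}, since each
of the $n-1$ vertices contributes $m|\det(\bar d_A,\bar d_B)|$. So by Lemma
\ref{cover} the left hand side is $\sum R_\w\NN(\w)_o/|\Aut(\w)|$, summed over
all $\w$ with $d(\w)\sim(a,b)$. Group the terms into $G$-orbits as in the last
proof, and apply Corollary \ref{treeCor}.
\end{proof}

\section{Connection with the original statements}\label{compare}
We first show that the passage from numbers to vectors cannot be avoided. The
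path \eqref{path} embeds in $\Kt(m)$ for all $m\geq2$, and its boundary vertices
are sinks.

\begin{lem}\label{false}
For the path \eqref{path}, $\mu=\frac12$ and any $k\geq1$, there are no numbers
$N^{\trop}_{Q,k}(\w)$ and vectors $\varepsilon(i_4),\varepsilon(i_5)$ for which
\eqref{printed} holds at both sources.
\end{lem}
\begin{proof}
Write $\chi_i(e)=\chi(\M^{s,i}_Q(e))$, and suppose that $e$ has entries at most
$1$. Every nonconstant monomial of $\theta_{Q,\mu,i}$ is divisible by $x_i$, so
$x^e$ has the same coefficient in this series and in its logarithm. There is
just one $\w$ with $d(\w)=e$, and $R_\w=|\Aut(\w)|=1$. So for $e$ of slope
$\frac12$, \eqref{printed} would give
\begin{equation}\label{thin}
\chi_i(e)=\bra\varepsilon(i),e\ket\,N(e),
\end{equation}
with $N(e)$ independent of $i$.

Put $d'=i_1+i_4$, $d''=i_2+i_5$ and $d=d'+d''$. Clearly
$\chi_{i_4}(d')=\chi_{i_5}(d'')=1$ and $\chi_{i_5}(d')=0$. In any representation
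of dimension $d$ the spaces at $i_2,i_5$ form a subrepresentation of slope
$\frac12$, so $\chi_{i_5}(d)=0$. Such a representation is semistable exactly
when the maps $i_4\to i_1$ and $i_5\to i_2$ are nonzero. A framing at $i_4$ is
then stable exactly when $i_4\to i_2$ is nonzero as well. This gives one
isomorphism class, so $\chi_{i_4}(d)=1$.

By \eqref{thin} at $i_4$, both $N(d')$ and $N(d)$ are nonzero. By \eqref{thin}
at $i_5$, the form $\bra\varepsilon(i_5),\cdot\,\ket$ then vanishes on $d'$ and
$d$, hence on $d''$. This contradicts $\chi_{i_5}(d'')=1$.
\end{proof}

The values $\chi_{i_4}(d)=1$ and $\chi_{i_5}(d)=0$ agree with the vector
$\NN_Q(\w)=i_1+i_4$ found in section \ref{counts}, whereas \eqref{printed} gives
$\frac12$ for both.

The error lies in the lemma of \cite{st} Section 3 which composes the operators
of one slope over the nilpotent base ring. It writes their product as
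$\exp\{H,\cdot\,\}$, and takes this to act by
$x_j\mapsto x_j\exp(\{H,x_j\}/x_j)$. That step is valid when the terms of $H$
Poisson commute, but not in general. In addition, the expression used for $H$ is
incorrect from three factors on. The multilinear parts $\beta_l$ of the
Baker-Campbell-Hausdorff series $\log(e^{X_1}\cdots e^{X_l})$ begin with
\[
\beta_1=X_1,\quad\beta_2=\tfrac12[X_1,X_2],\quad
\beta_3=\tfrac16[[X_1,X_2],X_3]+\tfrac16[X_1,[X_2,X_3]],
\]
while \eqref{scalar} uses $\frac14[[X_1,X_2],X_3]$ for $l=3$. Only this second
point affects the formula for $K(m)$. Extend $\mult_Q$ linearly and put
\[
N'_Q(\w)=\sum_h\mult_Q\beta_l(A_1,\dots,A_l).
\]

\begin{cor}\label{scalarCor}
Corollary \ref{kronCor} remains true with $\NN_Q(\w)$ replaced by
$N'_Q(\w)\,d(\w)$. That is, the formula of \cite{st} for
$\chi(\M^{s,B}_{K(m)}(\bar d))$ holds in its printed form once
$N^{\trop}_{Q,k}$ is replaced by $N'_Q$.
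\end{cor}
\begin{proof}
Use the second specialisation in the proof of Theorem \ref{mainThm}, with
$\mu=\mu(\w)$ and $d(\w)_i>0$. Terms with a repeated $f_A$ vanish, so
$\log g_\mu=\{H,\cdot\,\}$, where $H$ is the sum of the
$\beta_l(f_{A_1},\dots,f_{A_l})$ over the nonempty subsequences of
$(B_1,\dots,B_t)$. The coefficient of $u_L$ in $(\log g_\mu)(x_\infty)$ is
$s\,d(\w)_iN'_Q(\w)\,x^\w x_\infty$. Hence $N'_Q(\w)$ is independent of the
sorting.

Now let $C$ be any bracketing of the components of a curve for $K(m)$. By Lemma
\ref{lift} and \eqref{deck},
$\sum_\phi\mult(C^\phi)(d_{C^\phi})_o=\mult_{K(m)}(C)(d_C)_{v_1}$, and this is
zero if $l>1$. So Lemma \ref{cover} holds with $N'(\w)\,d(\w)$ in place of
$\NN(\w)$ on the left, and the proof of Corollary \ref{kronCor} applies
unchanged.
\end{proof}

\begin{exa}
This replacement is needed. Take $m=2$ and $\bar d=(3,3)$, and let $Q$ be a long
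path with its sinks and its sources numbered in order along it. We compute
$N^{\trop}_{Q,k}$ and $N'_Q$ from the sorting of \cite{st}. Up to degree $(3,3)$
they differ only through curves with three components, each of which has two
legs of weight one. The difference of the two weights of such a curve is
\begin{equation}\label{diff}
\tfrac1{12}\mult_Q[[A_1,A_2],A_3]-\tfrac16\mult_Q[A_1,[A_2,A_3]].
\end{equation}
That sorting begins by moving the legs at sinks to the right, one at a time, and
each tree with two legs is inserted just after its leg at a source. Trees of
equal slope are never exchanged, so $A_1,A_2,A_3$ are in the order of their
sources.

A component of nonzero multiplicity has dimension vector $e_r^+$ or $e_r^-$, the
sum of the $r$th source and the sink after or before it. The only nonzero
products among these vectors are
$\bra e^\pm_r,e^\pm_{r+1}\ket=-\bra e^\pm_{r+1},e^\pm_r\ket=\pm1$. So
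\eqref{diff} vanishes unless the three signs agree and the sources follow one of
these patterns:
\[
\begin{array}{c|ccc}
\text{sources}&(r,r+1,r+2)&(r,r,r+1)&(r,r+1,r+1)\\ \hline
\text{value of \eqref{diff}}&-1/12&-1/6&1/12\\
\text{number of curves}&1&2&2\\
|\Aut(\w)|&1&4&4
\end{array}
\]
Each pattern gives two classes $[d]$, one for each sign, and
$\sum_i\bra\varepsilon(i),\w\ket=3$. By Corollary \ref{scalarCor}, the printed
formula therefore returns
\[
\chi(\M^{s,B}_{K(2)}(3,3))+3\cdot2\cdot\Big(-\frac1{12}-\frac1{12}+\frac1{24}\Big)
=\chi(\M^{s,B}_{K(2)}(3,3))-\frac34,
\]
which is not an integer.
\end{exa}

\end{document}
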